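# Convex Optimization over Sparse Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound from below the cost of maximizing a convex functional of $d$ linear criteria over the bases of a matroid on $n$ elements. We show that $n^{4(d-1)/3-o(1)}$ evaluations of the functional can be needed even when the matroid has a description of linear size. This happens, for instance, when the bases are the unions of two disjoint spanning trees of a graph of bounded degree. For two criteria the exponent $4/3$ is best possible.

## 1 Introduction

Consider a matroid $M$ of rank $r$ on a set $N$ of $n$ elements and a weighting $w:N\to\mathbb R^d$, and write $w(J):=\sum_{j\in J}w(j)$. Onn [14] studied the following problem, in which a convex functional $c:\mathbb R^d\to\mathbb R$ is available through an evaluation oracle.

**Convex matroid optimization.** Among the bases $B$ of $M$, find one for which $c(w(B))$ is largest.

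Its cost is governed by the number $\nu(M,w)$ of vertices of the polytope
$$\mathcal P^M_w\ :=\ \operatorname{conv}\{w(B): B\text{ is a basis of }M\}.$$
It suffices to evaluate $c$ at every vertex, and $\nu(M,w)-1$ evaluations are necessary (Proposition 2.1). For fixed $d$, Onn proved $\nu=O(n^{2(d-1)})$ and noted a lower bound of $\Omega(n^{d-1})$.

For $d=2$, bounding $\nu$ amounts to counting the optimal bases when the weights depend linearly on one parameter, a question going back to Gusfield [8]. Dey [3] proved that $\nu=O(nr^{1/3})$ for every matroid, and Eppstein [4] found matroids attaining this bound. His matroids are dense: they come from convex polygons in a line arrangement, and their natural description is as long as the list of vertices they produce. The matroids met in optimization usually have descriptions of linear size. Here are three examples.

**Example 1.1 Disjoint spanning trees.** Let $k,l$ be integers with $0\le l<2k$. A set $F$ of edges of a simple graph $(V,E)$ is *$(k,l)$-sparse* if every set of $v\ge2$ vertices spans at most $kv-l$ edges of $F$. It is *tight* if moreover $|F|=k|V|-l$. The sparse sets are the independent sets of the *$(k,l)$-count matroid* of the graph (see [11]). For $l=k$, the tight sets are the unions of $k$ edge-disjoint spanning trees [13].

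**Example 1.2 Rigid frameworks.** The $(2,3)$-count matroid is the generic rigidity matroid of the plane [10]. Its tight sets are the minimally rigid spanning subgraphs.

**Example 1.3 Sparse matrices.** A $\{0,1\}$-matrix defines a *transversal matroid* on its columns: a set of columns is independent if it can be matched to distinct rows along entries equal to $1$. One may think of jobs assigned to machines. The same matrix defines a *column matroid* over each field. With at most three ones per column, both have descriptions of linear size.

I know of no published lower bound of order $n^{1+\varepsilon}$ for any such family when $d=2$. For spanning trees, the best published bound I know is $\Omega(n\log r)$ [5]. Nor is Dey's bound tight for every natural family: the recent power saving for halving lines [15] shows that it is not tight for uniform matroids of rank $n/2$. We show that it is tight, up to a subpolynomial factor, in Example 1.1 for every $k\ge2$ and in Examples 1.2 and 1.3.

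**Theorem 1.4** *Fix $d\ge2$ and one of the following classes:*

*(a) the $(k,l)$-count matroids of simple graphs, for fixed $k\ge2$ and $0\le l<2k$;*

*(b) the transversal matroids of $\{0,1\}$-matrices with at most three ones per column;*

*(c) the column matroids of such matrices over a fixed field.*

*For all sufficiently large $r$ and all $n$ with $r\le n\le r^2$, the class contains a matroid $M$, with at most $n$ elements and rank at most $r$, that has a weighting $w$ in $\mathbb R^d$ with*
$$\nu(M,w)\ \ge\ \big(nr^{1/3}\big)^{d-1}\cdot 2^{-O((\log r)^{2/3})}.$$
*In (a) the bases are tight. When $n=r$, the graph in (a) has maximum degree $O(k)$, and the matrix in (b) and (c) has at most three ones per row as well.*

Thus, for two criteria, the worst-case number of evaluations is $nr^{1/3-o(1)}$ in each of these classes. For every $d$, the lower bound rises from $n^{d-1}$ to $n^{4(d-1)/3-o(1)}$. Without the sparsity requirement, the proof loses only a constant factor, even for binary matroids.

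**Theorem 1.5** *Fix $d\ge2$ and a field. For all sufficiently large $r$ and all $n\ge r$, some matroid representable over that field, with at most $n$ elements and rank at most $r$, has a weighting with $\nu(M,w)=\Omega\big((nr^{1/3})^{d-1}\big)$.*

The step from $d=2$ to general $d$ is a direct sum, which applies to Eppstein's matroids too. The substance of Theorem 1.4 is that sparsity does not lower the planar exponent. Two questions are not settled here. For $d\ge3$, I do not determine the worst-case exponent, which lies between $4(d-1)/3$ and $2(d-1)$. The method also does not reach $k=1$, the case of a single spanning tree.

The proof turns a superpolynomial phenomenon in a tiny network into a polynomial one in a large matroid. Carstensen [2] showed that parametric shortest paths can have superpolynomially many breakpoints; see also Mulmuley and Shah [12] and Gajjar and Radhakrishnan [6]. From that work we borrow a recursion with two copies around a middle layer, in which a path carries a running sum.

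What we need in addition is optimal control of the numbers. A convex lattice polygon in a box of area $K^3$ has $O(K)$ vertices [1]. We attain $K^{1-o(1)}$ vertices with the path sums of a network of size $K^{o(1)}$. We then lift the network to $\mathbb Z^2$, as in the theory of voltage graphs [7], so that each breakpoint becomes $K^3$ simultaneous exchanges. The encoding of paths by matchings is classical [9].

## 2 Proof of the theorems

We first record why vertices force evaluations.

**Proposition 2.1** *For any $M$ and $w$, a deterministic algorithm that solves the problem for every convex $c$ makes at least $\nu(M,w)-1$ evaluations for some $c$.*

*Proof.* For each vertex $v$ of $\mathcal P^M_w$, choose a linear functional $u_v$ maximized over the polytope only at $v$. For small $\varepsilon>0$, the convex functional
$$c_0(x):=\max_v\ \big(u_v\cdot(x-v)+\varepsilon\|x-v\|^2\big)$$
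vanishes at all vertices, and so is nonpositive on the polytope. For $\eta>0$ put
$$c_v(x):=\max\{c_0(x),\ u_v\cdot(x-v)+\eta\}.$$
Then $c_v(v)=\eta$, and $c_v=c_0$ outside the ball $\varepsilon\|x-v\|^2<\eta$. For small $\eta$ these balls are disjoint, and each contains no point $w(B)$ other than its center. So the optimal bases for $c_v$ are those with $w(B)=v$.

Suppose the algorithm makes at most $\nu-2$ evaluations on $c_0$. Then it misses the balls of two vertices $v,v'$. It returns the same basis for $c_v$ and $c_{v'}$, and errs on one of them. □

For a weighting $w=(w_1,w_2)$ in $\mathbb R^2$, the *weight of $j$ at $\lambda\in\mathbb R$* is $\lambda w_1(j)+w_2(j)$. A basis is *exposed at $\lambda$* if it is the only basis of maximum weight at $\lambda$. It is *exposed* if this holds for some $\lambda$.

**Proposition 2.2** *If $B_1,\dots,B_m$ are exposed at $\lambda_1<\dots<\lambda_m$, then some weighting in $\mathbb R^2$ has at least $1+\sum_{i<m}|B_{i+1}\setminus B_i|$ exposed bases.*

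*Proof.* Perturb $w$ so slightly that each $B_i$ remains exposed at $\lambda_i$. We may arrange that at every $\lambda$ at most one pair of elements has equal weight, and that this happens at finitely many $\lambda$, none of them a $\lambda_i$. Away from these ties, the greedy basis is exposed.

At a tie, two elements adjacent in the greedy order are transposed. Whether an element is chosen depends only on the set of elements preceding it, so the greedy basis changes by at most one exchange. Hence it changes at least $|B_{i+1}\setminus B_i|$ times between $\lambda_i$ and $\lambda_{i+1}$. No basis recurs, since the set of $\lambda$ at which it is exposed is convex. □

Now fix an integer $g\ge1$ and an even integer $q\ge2$, and put
$$R:=2^{g+3}q,\qquad K:=R^g .$$
In a digraph with arc labels $\gamma(e)\in\mathbb Z^2$, let $\gamma(P)=(\gamma_1(P),\gamma_2(P))$ be the sum of the labels along a path $P$. The *gain of $P$ at $\lambda$* is $\lambda\gamma_1(P)+\gamma_2(P)$. The next lemma is the heart of the construction.

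**Lemma 2.3** *There is a simple acyclic digraph $D$ with $O(R^2)$ vertices, in-degrees and out-degrees at most $2$, a source $o$, two sinks $z_0,z_1$ and labels in $\mathbb Z^2$, and there are integers $0\le\lambda_1<\dots<\lambda_{q^g}\le K$, such that:*

*(i) every path $P$ starting at $o$ has $\gamma(P)\in[0,K]\times[-K^2,K^2]$;*

*(ii) for each $i$, among the paths from $o$ to $\{z_0,z_1\}$, a unique path $P_i$ has maximum gain at $\lambda_i$;*

*(iii) $P_i$ and $P_{i+1}$ end at different sinks.*

*Proof.* Put $\delta_i:=R^{g-i}$ for $1\le i\le g$, and $L:=2^g-1$. Say that $t\in\{1,\dots,L\}$ has *level* $h(t)=i$ if it is an odd multiple of $2^{i-1}$. There are $2^{g-i}$ indices of level $i$. Put $\rho_t:=\delta_{h(t)}$ and $\rho_0:=\rho_{2^g}:=0$. For $t$ of level $i$, let $t^\pm:=t\pm2^{i-1}$ and
$$a_t:=\rho_t\,(\rho_{t^-}-\rho_{t^+}).$$
The numbers $t^-,t^+$ are consecutive multiples of $2^i$. Every multiple $\tau$ of $2^i$ in $[0,2^g]$ has $0\le\rho_\tau\le\delta_i/R$. Therefore
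$$|a_t|\le\rho_t^2/R. \tag{1}$$

For indices $t$ and $i$, let $A_{t,i}$ be the sum of $a_s$ over all $s>t$ of level $i$. This sum is empty or telescopes to $\delta_i\rho_\tau$ for a multiple $\tau$ of $2^i$. If $i<h(t)$, then $t$ is itself a multiple of $2^i$ and $\tau=t$. Thus
$$A_{t,i}=\delta_i\rho_t\quad(i<h(t)),\qquad\qquad 0\le A_{t,i}\le\delta_i^2/R\quad(i\ge h(t)). \tag{2}$$

Take vertices $(t,\sigma)$ for $0\le t\le L$ and $0\le\sigma\le t(q-1)$, with $o:=(0,0)$. For $1\le t\le L$ and $y\in\{0,\dots,q-1\}$, draw an arc
$$(t-1,\sigma)\longrightarrow(t,\sigma+y)\qquad\text{with label}\qquad\big(2\rho_ty,\ -\rho_t^2y^2-2a_t\sigma y\big).$$
Join $(L,\sigma)$ to $z_{\sigma\bmod 2}$ by an arc with label $0$. There are at most $R^2$ arcs.

Along any path, the first coordinates are nonnegative and sum to at most $2Lq\delta_1\le K$. By (1), the absolute values of the second coordinates sum to at most $2Lq^2\delta_1^2\le K^2$. This gives (i).

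Paths from $o$ to the sinks correspond to vectors $y\in\{0,\dots,q-1\}^L$. The gain of such a path at $\lambda$ is $-C(y)$, where
$$C(y):=\sum_t\big(\rho_t^2y_t^2-2\lambda\rho_ty_t\big)+2\sum_{s<t}a_ty_sy_t .$$
Take $x\in\{0,\dots,q-1\}^g$ and $\lambda:=\sum_i\delta_ix_i$, so that $0\le\lambda\le K$. We claim that the unique minimizer of $C$ is the vector $y^*$ with $y^*_t:=x_{h(t)}$.

For $t$ of level $j$, half the partial derivative of $C$ with respect to $y_t$ at $y^*$ is
$$\begin{aligned}
b_t&=\delta_j^2x_j-\lambda\delta_j+a_t\sum_{s<t}y^*_s+\sum_iA_{t,i}x_i\\
&=-\delta_j\sum_{i>j}\delta_ix_i+a_t\sum_{s<t}y^*_s+\sum_{i\ge j}A_{t,i}x_i .
\end{aligned}$$
In the second line, the terms with $i<j$ have cancelled exactly, by (2). We have $\sum_{i>j}\delta_i\le2\delta_j/R$ and $\sum_{i\ge j}\delta_i^2\le2\delta_j^2$. Together with (1) and (2), this gives
$$|b_t|\le(L+4)\,q\rho_t^2/R .$$
Any other path has the form $y^*+\epsilon$, where $\epsilon$ is a nonzero integer vector with $|\epsilon_t|<q$. Then
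$$\begin{aligned}
C(y^*+\epsilon)-C(y^*)&=\sum_t\epsilon_t\Big(\rho_t^2\epsilon_t+2b_t+2a_t\sum_{s<t}\epsilon_s\Big)\\
&\ge\sum_t\rho_t^2\,|\epsilon_t|\Big(|\epsilon_t|-\frac{(4L+8)q}{R}\Big)\ >\ 0,
\end{aligned}$$
because $(4L+8)q/R\le3/4$. This proves the claim.

Let $\lambda_1<\dots<\lambda_{q^g}$ be the values of $\lambda$ obtained in this way. They list the vectors $x$ in lexicographic order, and (ii) holds. The optimal path for $x$ reaches the last layer with $\sigma=\sum_i2^{g-i}x_i\equiv x_g\pmod 2$. Since $q$ is even, the parity of $x_g$ alternates along the list, which gives (iii).

Finally, split every vertex into a binary in-tree and a binary out-tree with a common root, with one leaf for each incoming or outgoing arc. Give all tree arcs the label $0$. This reduces the degrees to at most $2$, leaves $O(R^2)$ vertices, and preserves (i)–(iii). □

We next lift $D$ to the lattice. Let $\Pi:=\{0,\dots,K-1\}\times\{0,\dots,K^2-1\}$. The digraph $\widetilde D$ has the vertices $(v,\,p+\gamma(Q))$, where $p\in\Pi$ and $Q$ is a path from $o$ to $v$ in $D$. For every vertex $(v,p)$ of $\widetilde D$ and every arc $e$ from $v$ to $v'$ in $D$, it has an arc from $(v,p)$ to $(v',\,p+\gamma(e))$.

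This digraph is simple and acyclic, with in-degrees and out-degrees at most $2$. By (i), at most $6K^3$ lattice points occur, so it has $O(R^2K^3)$ vertices. Its *sources* are the $K^3$ vertices $(o,p)$. Its *sinks* are the vertices $(z_0,p)$ and $(z_1,p)$, and their number $Z$ satisfies $K^3\le Z\le12K^3$. Each path from $o$ in $D$ has one lift from each source, and these $K^3$ lifts are vertex-disjoint.

Fix an integer $T\ge1$. At each sink place $T$ new objects, called *terminals*, one of each *type* $e\in\{0,\dots,T-1\}$. Let $S$ be the set of all terminals. The terminal of type $e$ at a sink with lattice point $(p_1,p_2)$ receives, at parameter $\mu$, the weight
$$(\mu-4eK)\,p_1+p_2+H\Big(\frac{e\mu}{2K}-e^2\Big),$$
where $H$ is a large constant. This is an affine function of $\mu$, so it defines a weighting of $S$ in $\mathbb R^2$.

Call the $Tq^g$ parameters $\mu=4eK+\lambda_i$ *special*. At such a parameter, $\tau:=\mu/4K$ lies in $[e,e+\frac14]$. The last term of the weight of a terminal of type $e'$ is $H(\tau^2-(e'-\tau)^2)$, so type $e$ beats every other type in this term by at least $H/2$. Take $H$ so large that every terminal of type $e$ then outweighs every terminal of another type, at every special parameter.

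Now fix a source and lift a path $P$ of $D$ from it to a sink. The terminal of type $e$ at the end of the lift has weight equal to the gain of $P$ at $\lambda_i$, plus a constant depending only on the source and $\mu$. Hence (ii) gives the following.

$(*)$ *At $\mu=4eK+\lambda_i$, each source has a unique heaviest reachable terminal. It is the terminal of type $e$ at the end of the lift of $P_i$, and no other path from that source reaches it.*

Let $J_\mu$ be the set of these $K^3$ terminals. For consecutive special parameters, the sets $J_\mu$ are disjoint: either their types differ, or (iii) applies.

Call a matroid on a disjoint union $I\cup S$ *faithful* if it has the following two properties.

(A) If $J\subseteq S$ and $I\cup J$ is independent, then the terminals of $J$ can be assigned to distinct sources from which they are reachable.

(B) For every special $\mu$, the set $I\cup J_\mu$ is independent.

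**Lemma 2.4** *If $M$ is faithful, then $M/I$ has rank $K^3$. Moreover, each of $M$ and $M/I$ has a weighting in $\mathbb R^2$ with at least $\frac12Tq^gK^3$ exposed bases.*

*Proof.* By (B), $I$ is independent and $M/I$ has rank at least $K^3$. By (A), its rank is at most $K^3$, and each of its bases consists of one reachable terminal per source. So $(*)$ shows that $J_\mu$ is exposed at $\mu$ in $M/I$.

Give the elements of $I$ a constant weight exceeding that of every terminal at every special parameter. Since $I$ is independent, every maximum-weight basis of $M$ at such a parameter contains $I$. Thus $I\cup J_\mu$ is exposed at $\mu$ in $M$.

In both matroids, Proposition 2.2 gives at least $1+(Tq^g-1)K^3\ge\frac12Tq^gK^3$ exposed bases. □

It remains to find faithful matroids in our classes.

**Lemma 2.5** *There is a $\{0,1\}$-matrix with $O(R^2K^3)$ rows, $O(R^2K^3)+TZ$ columns and at most three ones per column, whose transversal matroid and whose column matroid over every field are faithful. If $T=1$, it has at most three ones per row.*

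*Proof.* Index the rows by the vertices of $\widetilde D$. Index the columns by $I\cup S$, where $I$ is the set of vertices other than the sources. The column of a vertex $v$ has ones in row $v$ and in the rows of the in-neighbors of $v$. The column of a terminal has a single one, in the row of its sink. The size and sparsity claims are immediate.

Suppose $I\cup J$ is independent in either sense. Then its columns can be matched to distinct rows along ones; for the column matroid, expand a nonzero minor. Start at a terminal of $J$ and pass to the row $v$ matched to it. If $v$ is not a source, then column $v$ is matched to another row, which is an in-neighbor of $v$. Continue from that row. By acyclicity this traces a path back to a source. No row is matched twice, so different terminals give disjoint paths. This proves (A).

Now take $\mu=4eK+\lambda_i$. The columns $I\cup J_\mu$ form a square matrix, and it has a perfect matching. Indeed, match each row on a lift of $P_i$ to the next vertex or the final terminal, and match every other row to its own column.

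This matching is unique. Any perfect matching traces disjoint paths from all the sources to $J_\mu$. The weight of $J_\mu$ is the sum, over the sources, of the heaviest reachable weights. By $(*)$, the paths are therefore the lifts of $P_i$. The remaining rows and columns are indexed by the same vertices, and in topological order they form a triangular matrix, so they are matched along the diagonal. Hence the determinant is $\pm1$, which proves (B) in both senses. □

**Lemma 2.6** *Fix $k\ge2$ and $0\le l<2k$, and suppose $K^3\ge\max\{T,\,2k+1\}$. There is a simple graph with $O(R^2K^3)$ vertices and $O(R^2K^3)+TZ$ edges whose $(k,l)$-count matroid is faithful and has tight bases. If $T=1$, its maximum degree is $O(k)$.*

*Proof.* We first note that for every $m\ge2k+1$ there is a simple $(k,l)$-tight graph on $m$ vertices with maximum degree $O(k)$. The complete graph on $2k-1$ vertices is $(k,2k-1)$-tight, since $\binom v2\le kv-2k+1$ for $2\le v\le2k-1$, with equality at $v=2k-1$. Add the other vertices one at a time, joining each to the $k$ preceding ones. This preserves $(k,2k-1)$-tightness. Then add any $2k-1-l$ further edges.

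Our graph consists of such a graph $\Gamma$, a disjoint undirected copy of $\widetilde D$, and two kinds of edges between them.

* *Padding edges.* A source receives $k-1$ of them. Any other vertex of $\widetilde D$ receives $k$ minus its in-degree, which is nonnegative because $k\ge2$. Each padding edge ends at a vertex of $\Gamma$ reserved for it alone.
* *Terminals.* Reserve $Z$ further vertices of $\Gamma$, and index both these and the sinks by the residues modulo $Z$. The terminal of type $e$ at sink $s$ is an edge from $s$ to reserved vertex $s+e$.

Let $m$ be the total number of reserved vertices, and take $\Gamma$ on exactly these vertices. The graph is simple because $T\le Z$, and the size and degree claims follow. Let $I$ consist of all edges other than the terminals.

To prove (A), suppose $I\cup J$ is sparse and take $J'\subseteq J$. Let $U$ be the set of vertices of $\widetilde D$ from which some terminal of $J'$ is reachable, and let $s(U)$ be the number of sources in $U$. Every arc with its head in $U$ has its tail in $U$. So $U$ together with the vertices of $\Gamma$ spans at least
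$$(km-l)+\big(k|U|-s(U)\big)+|J'|$$
edges of $I\cup J$. Sparsity gives $|J'|\le s(U)$, and (A) follows from Hall's theorem.

To prove (B), take $\mu=4eK+\lambda_i$. Assign each arc to its head and each padding edge to its end in $\widetilde D$. Along each lift of $P_i$, reassign every arc to its tail, and assign the final terminal to its sink. Now every edge of $I\cup J_\mu$ outside $\Gamma$ is assigned to one of its ends in $\widetilde D$, and every vertex of $\widetilde D$ receives exactly $k$ edges. In particular, $I\cup J_\mu$ has the cardinality of a tight set.

Consider a set of $v\ge2$ vertices, with a part $U$ in $\widetilde D$ and a part $X$ in $\Gamma$. If $|X|\ge2$, it spans at most $(k|X|-l)+k|U|=kv-l$ edges of $I\cup J_\mu$.

Suppose instead that $|X|\le1$. Order $U$ topologically and put $X$ last. The terminals of $J_\mu$ have the same type and distinct sinks, so a vertex of $\Gamma$ has at most one neighbor in $\widetilde D$ in $I\cup J_\mu$. Thus every vertex has at most two earlier neighbors. Since the graph is simple, the set spans at most $2v-3$ edges, and
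$$(kv-l)-(2v-3)=(k-2)(v-2)+(2k-1-l)\ge0 .$$
Hence $I\cup J_\mu$ is sparse, and therefore tight. □

We can now assemble the proofs.

*Proof of Theorem 1.4.* Let $M_0$ be the faithful matroid of the required class given by Lemma 2.5 or Lemma 2.6. By Lemma 2.4, it has a weighting $(w_1,w_2)$ with $E\ge\frac12Tq^gK^3$ exposed bases.

Take the direct sum of $d-1$ copies of $M_0$. Give element $j$ of copy $s$ the vector $w_1(j)\mathbf e_s+w_2(j)\mathbf e_d\in\mathbb R^d$, where $\mathbf e_1,\dots,\mathbf e_d$ are the unit vectors. Choose an exposed basis in each copy, at parameters $\mu_1,\dots,\mu_{d-1}$. Their union is the only basis maximizing the functional $(\mu_1,\dots,\mu_{d-1},1)$. Its image is therefore a vertex, and it is the image of no other basis. Hence $\nu\ge E^{d-1}$.

Classes (b) and (c) are closed under direct sums, by taking block-diagonal matrices. In class (a), join each copy of the graph to the next by a matching of $l$ edges, all of weight $0$.

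To see that this is harmless, join two sparse sets on disjoint vertex sets by a matching of $l$ edges, and consider $v$ vertices meeting both sides. If each side contains at least two of them, they span at most $kv-2l+l$ edges. If exactly one side contains just one, they span at most $k(v-1)-l+1$. If both sides contain just one, they span at most $1\le2k-l$. So the union is sparse. It follows that the joining edges are coloops, that the number of vertices of the polytope is unchanged, and that the bases are tight.

For a constant $C_0$ depending only on $d$ and $k$, the resulting matroid has rank at most $C_0R^{3g+2}$ and at most $C_0R^{3g+2}T$ elements. Given $r$ and $n$, put
$$g:=\lceil(\log_2r)^{1/3}\rceil,\qquad\Lambda:=(\log_2r)^{2/3}.$$
Let $q$ be the largest even integer for which $C_0R^{3g+2}\le r$. For large $r$ we have $q\ge2$, because $q=2$ gives $R^{3g+2}=2^{O(\Lambda)}$. Put $T:=\min\{\lfloor n/r\rfloor,\,K^3\}$. Then the rank is at most $r$, the number of elements is at most $n$, and the hypothesis of Lemma 2.6 holds for large $r$. If $n=r$, then $T=1$.

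We have $\log_2R\le\Lambda$, and the maximality of $q$ gives $C_0(2R)^{3g+2}>r$. Using also $n/r\le r$, we obtain
$$K^3\ge r\,2^{-O(\Lambda)},\qquad q^g=K\,2^{-g(g+3)}\ge r^{1/3}\,2^{-O(\Lambda)},\qquad T\ge\frac nr\,2^{-O(\Lambda)} .$$
Therefore $E\ge nr^{1/3}\,2^{-O(\Lambda)}$, and the theorem follows. □

*Proof of Theorem 1.5.* Take $g=1$, so that $K=16q$. Let $M_0$ be the column matroid of Lemma 2.5 over the given field. The contraction $M_0/I$ is representable over the same field, has rank $K^3$, and has at most $12K^3T$ elements.

Let $q$ be the largest even integer with $12(d-1)K^3\le r$, and put $T:=\lfloor n/r\rfloor$. By Lemma 2.4, $M_0/I$ has a weighting with at least $\frac12TqK^3=\Omega(nr^{1/3})$ exposed bases. The direct sum of $d-1$ copies, weighted as in the preceding proof, has the required properties. □
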